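# Universal q-differential envelopes of differential graded algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubois-Violette and Kerner constructed the universal $q$-differential envelope of a complex algebra. We construct such an envelope explicitly for every differential graded (DG) algebra, over any commutative ring in which $\Phi_N(q)=0$. This condition on the ring is optimal. The envelope functor is strong monoidal and embeds the homotopy category of DG algebras fully faithfully into that of $q$-differential algebras. We determine its essential image. As applications, we compute the generalized cohomology of the envelope of an arbitrary algebra extension, make the comparison theorem of Dubois-Violette and Kassel–Wambst multiplicative, and construct tensor products of universal $q$-differential calculi.

## 1. Introduction

Let $k$ be a commutative ring, $q\in k^\times$, and $N\in\{2,3,\dots,\infty\}$. Our only standing hypothesis is
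$$\Phi_N(q)=0\quad\text{if }N<\infty, \tag{1}$$
where $\Phi_N$ is the cyclotomic polynomial. Write $[n]=1+q+\dots+q^{n-1}$, and write $[n]!$ and $\binom ni_q$ for the associated factorials and binomial coefficients. All gradings are non-negative, and all algebras are associative and unital. The differential of an ordinary cochain complex is written $\delta$.

An *$N$-complex* is a graded module with an endomorphism $d$ of degree 1 such that $d^N=0$ (no condition if $N=\infty$). Tensor products carry the differential $d(x\otimes y)=dx\otimes y+q^{|x|}x\otimes dy$. A *$q$-differential algebra* is a monoid in $N$-complexes [Ka, D3]. For $N<\infty$ and $0<m<N$, put
$$H^j_{(m)}(M)=\ker(d^m|_{M^j})\,/\,d^{N-m}M^{j+m-N}.$$
A *quasi-isomorphism* is a map inducing isomorphisms on all these groups.

### Previous results

For $k=\mathbb C$ and $N$ the order of $q$, Dubois-Violette and Kerner [DK, Theorem 1, Proposition 1] construct the universal $q$-differential algebra $\Omega_q(A)$ on an algebra $A$. They give a normal form and embed it in $\mathfrak T(A)=\bigoplus_n A^{\otimes(n+1)}$.

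The strongest version I know is due to Dubois-Violette [D1, D2]. It works over a ring satisfying

$(A_1)$: $[n]$ is invertible for $0<n<N$, and $[N]=0$ if $N<\infty$.

For finite $N$, he proves that $\Omega_q(A)\to\mathfrak T(A)$ is injective. He also proves that both algebras have the cohomology of $k$, provided some linear form on $A$ sends $1$ to $1$.

Under $(A_1)$, he expresses the generalized cohomology of a cosimplicial module through its ordinary cohomology. Kassel and Wambst [KW] proved this for Hochschild homology. These comparisons, like the description of derived categories of $N$-complexes in [IKM], are additive. On the multiplicative side, Sitarz [Si] showed that for $q\ne-1$ the $q$-graded tensor product of $q$-differential algebras fails to be a $q$-differential algebra.

Condition $(A_1)$ implies (1), because $[N]$ is the product of $\Phi_N(q)$ and of factors dividing various $[n]$ with $n<N$. The converse fails, for example, for $k=\mathbb Z[\zeta_N]$ with $N$ composite, and for $k=\mathbb F_p$, $q=1$, $N=p^a$ with $a\ge2$.

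### New results

Let $J$ be the $N$-complex with basis $e_j$ for $1\le j<N$, where $|e_j|=j$, $de_j=e_{j+1}$ and $e_N=0$. We write elements of $J^{\otimes n}$ as words. Put
$$\bar\Delta e_j=\sum_{0<i<j}\binom ji_q e_ie_{j-i},\qquad \theta(t_1\cdots t_n)=\sum_{i=1}^n(-1)^{n-i}\,t_1\cdots\bar\Delta(t_i)\cdots t_n .$$
For a cochain complex $C$, set
$$Q(C)=\bigoplus_{n\ge0}C^n\otimes J^{\otimes n},\qquad d\langle c,t\rangle=\langle\delta c,e_1t\rangle+\langle c,dt\rangle. \tag{2}$$
Here $\langle c,t\rangle$ denotes $c\otimes t$ and has degree $|t|$. If $C$ is a DG algebra, set
$$\langle c,t\rangle\langle c',t'\rangle=\langle cc',tt'\rangle-\langle c\,\delta c',\theta(t)t'\rangle. \tag{3}$$

For an algebra map $B\to A$, let $\bar A$ be its cokernel. Let $\Omega(A|B)=\bigoplus_nA\otimes_B\bar A^{\otimes_Bn}$ be the DG algebra of relative noncommutative forms.

**Theorem A (the universal envelope).**

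1. $Q$ is a strong monoidal functor from complexes to $N$-complexes. For a DG algebra $C$, formulas (2) and (3) make $Q(C)$ a $q$-differential algebra.
2. Every $q$-differential algebra $M$ has a functorially associated DG algebra $R(M)$, with $R(M)^0=M^0$, and there is a natural bijection
$$\operatorname{Hom}_{q\text{-DGA}}(Q(C),M)\cong\operatorname{Hom}_{\rm DGA}(C,R(M)).$$
3. Put $\Omega_q(A|B)=Q(\Omega(A|B))$. Every algebra map $A\to M^0$ sending $B$ into $\ker d$ extends uniquely to a morphism $\Omega_q(A|B)\to M$. Moreover,
$$\langle a_0\delta a_1\cdots\delta a_n,\ e_{j_1}\cdots e_{j_n}\rangle=a_0\,d^{j_1}a_1\cdots d^{j_n}a_n.$$

The theorem of [DK] is part 3 with $B=k=\mathbb C$, apart from its trivial case $q=1$, $d=0$.

For $N<\infty$, put $\nu(2r)=Nr$ and $\nu(2r+1)=Nr+1$. Let $\operatorname{Ex}(C)$ be the $N$-complex
$$C^0\xrightarrow{\delta}C^1=\dots=C^1\xrightarrow{\delta}C^2\xrightarrow{\delta}C^3=\dots=C^3\xrightarrow{\delta}\cdots,$$
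in which each odd term occurs $N-1$ times. Call $M$ *regular* if $H^j_{(m)}(M)=0$ unless $N\mid j$ or $N\mid j+m$. Put $\Lambda_N=k[d]/(d^N)$ and $\Lambda_\infty=k[d]$.

**Theorem B (homotopy type).** Let $N<\infty$.

1. There is an isomorphism of $N$-complexes, natural in $C$,
$$Q(C)\cong\operatorname{Ex}(C)\oplus\bigoplus_n \Lambda_N\otimes W_n\otimes C^n .$$
In the second summand $d$ acts on $\Lambda_N$ only. The $W_n$ are free graded $k$-modules with Poincaré polynomials $w_0=0$ and $w_{n+1}=(z+\dots+z^{N-1})^n-z^{\nu(n)}-w_n$.
2. $Q(C)$ is regular, and
$$H^{Nr}_{(m)}(QC)\cong H^{2r}(C),\qquad H^{N(r+1)-m}_{(m)}(QC)\cong H^{2r+1}(C).$$
3. For every DG algebra $C$, the unit $C\to RQ(C)$ is a quasi-isomorphism. After inverting quasi-isomorphisms, $Q$ is a fully faithful functor from DG algebras to $q$-differential algebras. Its essential image consists exactly of the regular algebras.

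Now let $E$ be a cosimplicial module with cofaces $f_i$, codegeneracies $s_i$, and normalized complex $\mathcal NE=\bigcap_i\ker s_i$. As in [D1], define on $E^n$
$$d_q=\sum_{i=0}^nq^if_i-q^nf_{n+1}.$$
A *cup product* on $E$ (cf. [D2, MS]) is a graded algebra structure such that, for $x\in E^m$,
$$f_i(xy)=\begin{cases}f_i(x)y&i\le m\\ xf_{i-m}(y)&i>m,\end{cases}\qquad s_i(xy)=\begin{cases}s_i(x)y&i<m\\ xs_{i-m}(y)&i\ge m,\end{cases}\qquad f_{m+1}(x)y=xf_0(y). \tag{4}$$
These identities immediately give the $q$-Leibniz rule for $d_q$. Examples are Hochschild cochains $C(A,A)$, simplicial cochains, and the Amitsur complex $\mathfrak T(A|B)^n=A^{\otimes_B(n+1)}$.

Let $\Gamma$ be the $q$-divided power algebra, with basis $\gamma_j$ for $j\ge0$. Section 3 also constructs the divided power envelope $Q_\Gamma(C)=\bigoplus_n C^n\otimes\Gamma_{>0}^{\otimes n}$.

**Theorem C (multiplicative comparison).**

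1. There is a natural isomorphism of $N$-complexes $(E,d_q)\cong Q_\Gamma(\mathcal NE)\otimes k[\tau]$, where $|\tau|=1$ and $d\tau^n=[n]\tau^{n+1}$.
2. Under this isomorphism, the formula
$$\pi\langle c,e_{j_1}\cdots e_{j_n}\rangle=[j_1]!\cdots[j_n]!\ \langle c,\gamma_{j_1}\cdots\gamma_{j_n}\rangle\otimes1$$
defines a map of $N$-complexes $\pi:Q(\mathcal NE)\to E$. If $E$ has a cup product, $\pi$ is a morphism of $q$-differential algebras.
3. The map $\pi$ is injective for all $E$ if and only if $(A_1)$ holds. For $N<\infty$, it is a quasi-isomorphism for all $E$ if and only if $(A_1)$ holds. In both statements it suffices to test $E=\mathfrak T(A)$.

Section 6 gives the applications and shows that (1) is necessary.

**Sources of ideas.** Castiglioni and Cortiñas [CC] construct a monoidal functor from DG rings to cosimplicial rings. Their functor is the model for (2) and (3), and for the square-zero argument in Section 3. Repeating terms of a complex to obtain an $N$-complex is a device from [KW]. For $N$-complexes viewed through Hopf algebras, see [Bi]. We use the Dold–Kan correspondence in the form of [W, §§8.3–8.4].

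## 2. Preliminaries

A *$q$-bialgebra* is a graded algebra $\Lambda$, free over $k$ in each degree and with $\Lambda^0=k$, together with a graded coassociative coproduct $\Delta h=\sum h'\otimes h''$. The counit $\varepsilon$ is the projection to degree 0. We require $\Delta$ to be an algebra map for the product
$$(a\otimes b)(a'\otimes b')=q^{|b||a'|}aa'\otimes bb'.$$
Graded $\Lambda$-modules then form a monoidal category, with action
$$h(x\otimes y)=\sum q^{|h''||x|}\,h'x\otimes h''y .$$
We write $\operatorname{Hom}_\Lambda$ for degree-preserving module maps.

We need two examples.

* $\Lambda_N$, with $e_j=d^j$ and $\Delta e_j=\sum_i\binom ji_qe_i\otimes e_{j-i}$. This is well defined because $\Phi_N$ divides $\binom Ni_q$ in $\mathbb Z[q]$ for $0<i<N$. Its modules are the $N$-complexes.
* $\Gamma$. For an indeterminate $q$, take the $\mathbb Z[q^{\pm1}]$-span of the elements $\gamma_j=d^j/[j]!$ in $\mathbb Q(q)[d]$, and then extend scalars to $k$. Thus $\gamma_i\gamma_j=\binom{i+j}i_q\gamma_{i+j}$ and $\Delta\gamma_j=\sum_i\gamma_i\otimes\gamma_{j-i}$.

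There is a $q$-bialgebra map $\iota:\Lambda_N\to\Gamma$ given by $e_j\mapsto[j]!\gamma_j$, since $[N]=0$ for finite $N$.

Call a module *induced* if it is isomorphic to $\Lambda\otimes W$, with $\Lambda$ acting only on the first factor. For finite $N$, induced $\Lambda_N$-modules and their direct summands have zero generalized cohomology.

**Lemma 1.** For every graded $\Lambda$-module $M$, both $\Lambda\otimes M$ and $M\otimes\Lambda$ are induced from the graded $k$-module $M$.

*Proof.* Consider the $\Lambda$-linear maps $h\otimes x\mapsto h(1\otimes x)$ and $h\otimes x\mapsto h(x\otimes1)$ from the induced module. Their values are $h\otimes x$ and $q^{|h||x|}x\otimes h$ respectively, modulo terms whose $\Lambda$-factor has smaller degree. So both maps are bijective. ∎

For a cochain complex $C$ of $k$-modules and a chain complex $(P,\partial)$ of graded $\Lambda$-modules, define
$$C\boxtimes P=\Big(\bigoplus_nC^n\otimes P_n\Big)\Big/\big(\delta c\otimes p-c\otimes\partial p\ :\ c\in C^n,\ p\in P_{n+1}\big).$$
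The grading and the action come from $P$. Give $\operatorname{Hom}_\Lambda(P,M)$ the differential $f\mapsto f\partial$. Directly from the definition,
$$\operatorname{Hom}_\Lambda(C\boxtimes P,M)=\operatorname{Hom}_{\rm complexes}(C,\operatorname{Hom}_\Lambda(P,M)). \tag{5}$$

**Lemma 2.** Suppose that, for all $n\ge0$, we have $P_n=U_n\oplus\partial U_{n+1}$ as $k$-modules, with $\partial$ injective on $U_{n+1}$. Then $\bigoplus_n C^n\otimes U_n\to C\boxtimes P$ is bijective.

*Proof.* The map $c\otimes(u+\partial u')\mapsto c\otimes u+\delta c\otimes u'$ respects the relations because $\delta^2=0$ and $\partial^2=0$. It is the inverse. ∎

## 3. Proof of Theorem A

We work with any $q$-bialgebra $\Lambda$. Put $J=\ker\varepsilon$ and $\bar\Delta u=\Delta u-u\otimes1-1\otimes u\in J\otimes J$ for $u\in J$. Define $\theta$ as in the introduction. For $\Lambda=\Lambda_N$ this agrees with the earlier notation.

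### The functor

Let $X_n=\Lambda^{\otimes(n+1)}$, with factors numbered $0,\dots,n$. This is a simplicial $\Lambda$-module: the face $\partial_i$ applies $\varepsilon$ to factor $i$, and the degeneracy $\sigma_i$ applies $\Delta$ to factor $i$. Let $P_n$ be $X_n$ modulo degenerate elements, with differential $\partial=\sum(-1)^i\partial_i$. The normalization theorem gives
$$P_n\cong\bigcap_{i\ge1}\ker\partial_i=\Lambda\otimes J^{\otimes n},\qquad\partial(h\otimes t)=\varepsilon(h)t .$$
By this formula and Lemma 1, $P$ is a free resolution of $k$.

Define $Q_\Lambda(C)=C\boxtimes P$. Lemma 2, with $U_n=1\otimes J^{\otimes n}$, identifies it with $\bigoplus_n C^n\otimes J^{\otimes n}$. Explicitly,
$$[c\otimes(1\otimes t)]=\langle c,t\rangle,\qquad[c\otimes(u\otimes t)]=\langle\delta c,ut\rangle\quad(u\in J). \tag{6}$$
For $\Lambda_N$ we have $d(1\otimes t)=e_1\otimes t+1\otimes dt$, so (6) gives (2).

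### The monoidal structure

Regard $\sigma_m$ as a map $X_{m+n}\to X_{m+n+1}=X_m\otimes X_n$. We have $\sigma_m\sigma_i=\sigma_i\sigma_{m-1}$ for $i<m$, and $\sigma_m\sigma_i=\sigma_{i+1}\sigma_m$ for $i\ge m$. Hence $\sigma_m$ descends to a $\Lambda$-linear map
$$\Delta_{m,n}:P_{m+n}\to P_m\otimes P_n.$$
These maps are coassociative, with counit $\varepsilon:P_0\to k$. They also satisfy
$$\Delta_{m,n}\partial=(\partial\otimes1)\Delta_{m+1,n}+(-1)^m(1\otimes\partial)\Delta_{m,n+1}. \tag{7}$$
Indeed, the right side is
$$\sum_{i=0}^{m+1}(-1)^i\partial_i\sigma_{m+1}-\sum_{i=m+1}^{m+n+2}(-1)^i\partial_i\sigma_m .$$
The two terms with $i=m+1$ cancel. The others sum to $\sigma_m\partial$, because $\partial_i\sigma_{m+1}=\sigma_m\partial_i$ for $i\le m$ and $\partial_i\sigma_m=\sigma_m\partial_{i-1}$ for $i\ge m+2$.

For $c\in C^m$, $c'\in D^n$ and $\Delta_{m,n}p=\sum p'\otimes p''$, put
$$\kappa[(c\otimes c')\otimes p]=\sum[c\otimes p']\otimes[c'\otimes p''].$$
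By (7), this defines a natural $\Lambda$-linear map $\kappa:Q_\Lambda(C\otimes D)\to Q_\Lambda C\otimes Q_\Lambda D$. Coassociativity and counitality make it compatible with associativity and with the unit $Q_\Lambda(k)=k$.

We show that $\kappa$ is invertible. For $t\in J^{\otimes m}$,
$$\sum_{i=0}^m(-1)^{m-i}\sigma_i(1\otimes t)=1\otimes t\otimes1+1\otimes\theta(t),$$
because the terms with an inserted $1$ telescope. The summands with $i<m$ vanish in $P_m\otimes\Lambda$, so the right side represents $\sigma_m(1\otimes t)$ there.

Identify both the source and the target of $\kappa$ with $\bigoplus_{m,n}C^m\otimes D^n\otimes J^{\otimes(m+n)}$. By (6) and the last identity, $\kappa=1+\eta$, where
$$\eta(c\otimes c'\otimes tt')=c\otimes\delta c'\otimes\theta(t)t'\qquad(t\in J^{\otimes m},\ t'\in J^{\otimes n}).$$
Since $\delta^2=0$, we have $\eta^2=0$, and so $\kappa^{-1}=1-\eta$.

Thus $Q_\Lambda$ is strong monoidal. It takes a DG algebra $(C,\mu)$ to a monoid with product $Q_\Lambda(\mu)\kappa^{-1}$, which is (3). This proves part 1.

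### The universal property

For a monoid $M$ in graded $\Lambda$-modules, put
$$R(M)^n=\operatorname{Hom}_\Lambda(P_n,M),\qquad\delta f=f\partial,\qquad fg=\mu_M(f\otimes g)\Delta_{m,n},$$
where $f$ and $g$ have degrees $m$ and $n$. By (7) this is a DG algebra. Evaluation at $1\in P_0$ identifies the algebra $R(M)^0$ with $M^0$. Since $\partial P_1=J$, the 0-cocycles are the elements killed by $J$.

Let $\varphi:C\to R(M)$ correspond under (5) to $\varphi^\sharp:Q_\Lambda C\to M$. The identity $\varphi(cc')(p)=\sum\varphi(c)(p')\,\varphi(c')(p'')$, for all $c,c',p$, says exactly that
$$\varphi^\sharp\,Q_\Lambda(\mu)=\mu_M(\varphi^\sharp\otimes\varphi^\sharp)\,\kappa. \tag{8}$$
As $\kappa$ is invertible, $\varphi$ is multiplicative if and only if $\varphi^\sharp$ is. The two maps agree in degree 0, so one is unital if and only if the other is. This proves part 2.

We recall two classical facts, valid over any base ring [CQ, §§1–2; CC]. First, $\Omega(A|B)=\mathcal N\mathfrak T(A|B)$ as DG algebras. Second, DG algebra maps $\Omega(A|B)\to D$ correspond bijectively to algebra maps $A\to D^0$ sending $B$ to cocycles.

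Taking $D=R(M)$ gives the universal property in part 3. By (2), $d^ja=\langle\delta a,e_j\rangle$. The correction term in (3) vanishes when $c'$ is closed, and this gives the displayed formula in part 3. ∎

## 4. Proof of Theorem B

Here $N<\infty$ and $\Lambda=\Lambda_N$. Put $a_n=\nu(n+1)-\nu(n)$, which is $1$ for even $n$ and $N-1$ for odd $n$. The module $k$ has the periodic free resolution
$$F_n=\Lambda b_n,\qquad|b_n|=\nu(n),\qquad\partial b_{n+1}=d^{a_n}b_n .$$
Lemma 2, with $U_n$ spanned by the elements $d^ib_n$ for $i<a_n$, gives $C\boxtimes F=\operatorname{Ex}(C)$.

**Lemma 3.** Let $P'$ be a resolution of $k$ by projective graded $\Lambda$-modules, and let $i:F\to P'$ lift $\mathrm{id}_k$. Then $i$ is split injective with contractible complement. Moreover, naturally in $C$,
$$C\boxtimes P'\cong\operatorname{Ex}(C)\oplus\bigoplus_{n\ge1}C^n\otimes L_n$$
for some projective $\Lambda$-modules $L_n$. In particular, $C\boxtimes i$ is a quasi-isomorphism.

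*Proof.* Choose $p:P'\to F$ lifting $\mathrm{id}_k$. The map $pi$ preserves degrees, so it acts on $F_n$ by a scalar $\lambda_n\in k$. We have $\lambda_0=1$, and commutation with $\partial$ gives $\lambda_{n+1}=\lambda_n$. Hence $pi=1$.

The complement $\ker p$ is an acyclic complex of projectives in non-negative homological degrees. It is therefore a direct sum of complexes $L_n\xrightarrow{=}L_n$ placed in degrees $n$ and $n-1$. Applying $C\boxtimes-$ to such a complex gives $C^n\otimes L_n$, which is a summand of an induced module. ∎

**Part 1.** Apply Lemma 3 to $P$, first over the ring $\mathcal O=\mathbb Z[q]/(\Phi_N)=\mathbb Z[\zeta_N]$. By the graded Nakayama lemma, $L_n\cong\Lambda\otimes W_n$ with $W_n=L_n/dL_n$. Put $W_0=0$. Reducing $P_n\cong F_n\oplus L_n\oplus L_{n+1}$ modulo $d$ and using Lemma 1 gives
$$J^{\otimes n}\cong\mathcal Ob_n\oplus W_n\oplus W_{n+1}.$$
By induction, each graded piece of $W_n$ is finitely generated and stably free. It is therefore free, since $\mathcal O$ is a Dedekind domain. The same isomorphism gives the recursion for $w_n$. By (1), $k$ is an $\mathcal O$-algebra, and extending scalars in the decomposition of $P$ proves part 1.

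**Part 2.** It suffices to compute with $\operatorname{Ex}(C)$. In degree $Nr$, both the outgoing $d^m$ and the incoming $d^{N-m}$ equal $\delta$, so the cohomology is $H^{2r}(C)$. In degree $Nr+s$, with $0<s<N$, there are three cases.

* If $s+m<N$, the outgoing map is the identity.
* If $s+m>N$, the incoming map is the identity.
* If $s+m=N$, both maps equal $\delta$, and the cohomology is $H^{2r+1}(C)$.

**Part 3.** By Lemma 3, restriction along $F\to P$ is a homotopy equivalence from $R(M)$ to
$$\operatorname{Hom}_\Lambda(F,M)=\big(M^0\xrightarrow{d}M^1\xrightarrow{d^{N-1}}M^N\xrightarrow{d}M^{N+1}\to\cdots\big).$$
Consequently, for every $N$-complex $M$,
$$H^{2r}(RM)=H^{Nr}_{(1)}(M),\qquad H^{2r+1}(RM)=H^{Nr+1}_{(N-1)}(M). \tag{9}$$
So $R$ preserves quasi-isomorphisms. By part 2, so does $Q$. The adjunction therefore descends to the localized categories.

The maps $i$ and $C\boxtimes p$ induce a quasi-isomorphism
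$$RQ(C)\to\operatorname{Hom}_\Lambda(F,\operatorname{Ex}C)=C .$$
Its composite with the unit sends $c\in C^n$ to $[c\otimes pi(b_n)]=c$. Hence the unit is a quasi-isomorphism, and $Q$ is fully faithful after localization.

It remains to show that the counit $QR(M)\to M$ is a quasi-isomorphism when $M$ is regular. By the triangle identity, its image under $R$ is a quasi-isomorphism. So it induces isomorphisms on the groups in (9). For $1\le m\le N-2$, the hexagon lemma [DK, Lemma 1] gives the natural exact sequence
$$H^{N(r-1)+m+1}_{(N-1)}\to H^{Nr}_{(m)}\to H^{Nr}_{(m+1)}\to H^{Nr+m}_{(1)}\to H^{Nr+m}_{(N-m)}\to H^{Nr+m+1}_{(N-m-1)}\to H^{Nr+m+1}_{(N-1)} .$$
For a regular $N$-complex, the first, fourth and seventh terms vanish. Thus each group that can be nonzero is naturally isomorphic to one in (9). Both $M$ and $QR(M)$ are regular, so the counit is a quasi-isomorphism. ∎

## 5. Proof of Theorem C

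### Cosimplicial operators as words

Consider the free algebra on $x_0,\dots,x_m$ of degree 0 and $\tau$ of degree 1. Define $d$ by the $q$-Leibniz rule, $dx_i=\tau x_i-x_i\tau$ and $d\tau=\tau^2$. Then $da=\tau a-a\tau$ for every $a$ of degree 0. For an indeterminate $q$, induction gives (cf. [DK, (7)])
$$\gamma_j\tau=\tau^{j+1},\qquad\gamma_jx_i=\tau^jx_i-\tau^{j-1}x_i\tau\qquad(j\ge1), \tag{10}$$
where $\gamma_j=d^j/[j]!$. By (10) and the coproduct formula for $\gamma_j$, these operators preserve the free algebra over $\mathbb Z[q^{\pm1}]$. After extension of scalars, the free algebra over $k$ is thus a monoid in $\Gamma$-modules.

Let $Y_m$ be the $\Gamma$-submodule spanned over $k$ by the words
$$w=\tau^{r_0}x_0\tau^{r_1}x_1\cdots x_m\tau^{r_{m+1}}.$$
Words of degree $r$ correspond bijectively to monotone maps $\alpha_w:\{0,\dots,m\}\to\{0,\dots,r\}$, through $\alpha_w(i)=r_0+\dots+r_i$. For $c\in E^m$, write $w(c)=E(\alpha_w)c$, and extend linearly in $w$.

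Precomposition of monotone maps makes $Y$ a simplicial module. Up to renumbering of variables, its faces substitute $x_i\mapsto1$ and its degeneracies substitute $x_i\mapsto x_ix_{i+1}$. These substitutions commute with $d$ for indeterminate $q$. They therefore commute with every $\gamma_j$, over any base ring.

By the Yoneda lemma, $c\otimes w\mapsto w(c)$ identifies $E\otimes_{\mathbf\Delta}Y$, the tensor product over the simplex category, with $\bigoplus_rE^r$. Hence $\Gamma$ acts on $E$. Applying $d$ to the word $x_0\tau x_1\cdots\tau x_m$ shows that $\gamma_1$ acts on $E^m$ as
$$\sum_{i=0}^mq^i(f_i-f_{i+1})+\sum_{i=1}^mq^{i-1}f_i=d_q .$$

### Part 1

Let $X^\Gamma$ and $P^\Gamma$ be the objects of Section 3 for $\Lambda=\Gamma$. Define
$$\rho:X^\Gamma_m\to Y_m,\qquad\rho(h_0\otimes\dots\otimes h_m)=(h_0x_0)\cdots(h_mx_m).$$
This map is $\Gamma$-linear. It is simplicial because $h\cdot1=\varepsilon(h)$ and $h(x_ix_{i+1})=\sum(h'x_i)(h''x_{i+1})$.

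By (10), the element $\rho(\gamma_{j_0}\otimes\dots\otimes\gamma_{j_m})\tau^r$ is the word $w=\tau^{j_0}x_0\cdots\tau^{j_m}x_m\tau^r$ plus a combination of words $w'\ne w$ of the same degree with $\alpha_{w'}\le\alpha_w$ pointwise. By unitriangularity, $p\otimes\tau^r\mapsto\rho(p)\tau^r$ is an isomorphism $X^\Gamma\otimes k[\tau]\cong Y$ of simplicial $\Gamma$-modules. Therefore
$$E\cong(E\otimes_{\mathbf\Delta}X^\Gamma)\otimes k[\tau].$$

The natural map $\mathcal NE\boxtimes P^\Gamma\to E\otimes_{\mathbf\Delta}X^\Gamma$ is also an isomorphism. Indeed, applying $\operatorname{Hom}_k(-,V)$ turns it into the normalization map
$$\operatorname{Hom}_{\rm cosimplicial}(E,\operatorname{Hom}_k(X^\Gamma,V))\to\operatorname{Hom}_{\rm complexes}(\mathcal NE,\operatorname{Hom}_k(P^\Gamma,V)),$$
which is bijective for every $V$ by Dold–Kan. This proves part 1.

### Part 2

The map $\pi$ is the composite
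$$Q(\mathcal NE)\xrightarrow{\iota_*}Q_\Gamma(\mathcal NE)\to E,$$
where the second arrow is $[c\otimes p]\mapsto\rho(p)(c)$. Both arrows commute with $d$.

Suppose that $E$ has a cup product. Then $\mathcal NE$ is a DG algebra by (4), and $\iota_*$ is multiplicative by (3). For the second arrow, by (8) it suffices to prove
$$\rho(p)(cc')=\sum\rho(p')(c)\ \rho(p'')(c') \tag{11}$$
for $c\in E^m$, $c'\in E^n$ and $\sigma_mp=\sum p'\otimes p''\in X^\Gamma_m\otimes X^\Gamma_n$.

Cut a word of $Y_{m+n+1}$ anywhere between $x_m$ and $x_{m+1}$. This writes it as $yy'$, with $y\in Y_m$ and, after renumbering, $y'\in Y_n$. Put $\psi(yy')=y(c)\,y'(c')$. Moving one $\tau$ across the cut does not change this value, by the last identity in (4). So $\psi:Y_{m+n+1}\to E$ is well defined.

We claim that $\psi(\sigma_mw)=w(cc')$ for each word $w\in Y_{m+n}$. Write $w=ux_mv$. Then $\alpha_w$ is obtained by gluing $\alpha_{ux_m}$, which preserves the last vertex, to $\alpha_{x_mv}$, which preserves the first vertex. The former is a composite of codegeneracies and of cofaces other than the last. The latter is a composite of codegeneracies and of cofaces other than $f_0$. Applying the first two identities in (4) to each factor gives $w(cc')=(ux_m)(c)\cdot(x_mv)(c')$, which is the claim.

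Thus $\rho(p)(cc')=\psi(\sigma_m\rho p)=\psi(\rho\,\sigma_mp)$, and this is (11).

### Part 3

Assume $(A_1)$. The formula for $\pi$ shows that it is injective.

Let $N<\infty$ and $C=\mathcal NE$. Since $d^s\gamma_{rN}=[s]!\,\gamma_{rN+s}$ for $s<N$, the module $\Gamma$ is free over $\Lambda_N$. Hence $P^\Gamma$ is a free $\Lambda_N$-resolution of $k$. Applying Lemma 3 to $F\to P$ and to the composite $F\to P\to P^\Gamma$ shows that $Q(C)\to Q_\Gamma(C)$ is a quasi-isomorphism.

The complement of $Q_\Gamma(C)$ in $E$ is $Q_\Gamma(C)\otimes\tau k[\tau]$. By (10), $\tau k[\tau]$ is a shift of $\Gamma$. So Lemma 1 shows that this complement is induced over $\Gamma$, hence over $\Lambda_N$. It has zero cohomology, and $\pi$ is a quasi-isomorphism.

Conversely, suppose that $[j]$ is not a unit for some $0<j<N$. Let $A=k\oplus V$ be the square-zero extension with $V=k/([j])$. For $0\ne v\in V$, the element $d^jv=\langle\delta v,e_j\rangle$ is nonzero and is killed by $\pi$.

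If $N<\infty$, take also $A=k$. Then $\pi$ is the inclusion $k\to k[\tau]$, and $H^{j+1}_{(N-1)}(k[\tau])=k/([j])\ne0$. So $\pi$ is not a quasi-isomorphism. ∎

## 6. Applications and sharpness

**Corollary 1 (arbitrary extensions).** Let $B\to A$ be any algebra map.

1. The kernel of the canonical map $\Omega_q(A|B)\to\mathfrak T(A|B)$ is
$$\bigoplus_{n}\ \bigoplus_{0<j_1,\dots,j_n<N}\{\omega\in\Omega^n(A|B):[j_1]!\cdots[j_n]!\,\omega=0\}\otimes e_{j_1}\cdots e_{j_n}.$$
2. For $N<\infty$, the algebra $\Omega_q(A|B)$ is regular. Its groups $H^{Nr}_{(m)}$ and $H^{N(r+1)-m}_{(m)}$ are the ordinary cohomology groups of the Amitsur complex $\mathfrak T(A|B)$ in degrees $2r$ and $2r+1$.

*Proof.* Apply Theorems B and C to $E=\mathfrak T(A|B)$. The morphism $\pi$ is the identity on $A$, so it is the canonical map. ∎

For example, if $A$ is faithfully flat over $B$, the Amitsur complex resolves $B$. The envelope then has only the cohomology $B$, in degree 0.

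Acyclicity can fail even for flat injective extensions. Take $B=k=\mathbb C[y_0,\dots,y_n]$ with $n\ge1$, and $A=\prod_ik[y_i^{-1}]$. The Amitsur complex is the Čech complex of punctured affine space, and its $H^n$ is nonzero.

**Corollary 2 (Hochschild and simplicial cochains).** Assume $(A_1)$ and $N<\infty$. For every cosimplicial module $E$ with a cup product, there are natural multiplicative quasi-isomorphisms
$$Q(\mathcal NE)\to(E,d_q),\qquad\mathcal NE\to R(E,d_q).$$

*Proof.* The first map is $\pi$. The second is the unit followed by $R(\pi)$. ∎

In particular, the $q$-Hochschild algebra $(C(A,A),\delta_q)$ of [DK] and the ordinary Hochschild DG algebra determine each other up to quasi-isomorphism of algebras.

**Corollary 3 (tensor products).** For DG algebras $C$ and $D$, the $N$-complex $Q(C)\otimes Q(D)$ is naturally a $q$-differential algebra. The maps $x\mapsto x\otimes1$ and $y\mapsto1\otimes y$ are morphisms, $(x\otimes1)(1\otimes y)=x\otimes y$, and the degree 0 part is the usual algebra $C^0\otimes D^0$. In particular, $\Omega_q(A)\otimes\Omega_q(A')$ is a $q$-differential calculus over $A\otimes A'$.

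*Proof.* Transport the product of $Q(C\otimes D)$ along $\kappa$. Let $i_C$ and $i_D$ be the canonical DG algebra maps into $C\otimes D$. Then $\mu(i_C\otimes i_D)=\mathrm{id}$, so naturality of $\kappa$ gives $Q(i_C)x\cdot Q(i_D)y=\kappa^{-1}(x\otimes y)$. The assertions follow, since $\kappa$ is the identity in degree 0. ∎

This is consistent with [Si], which excludes products in which the two factors commute up to a power of a fixed root of unity. For $a\in A$ and $b\in A'$, formula (3) gives instead
$$db\,da=-da\,db,\qquad d^2b\cdot a=a\,d^2b+[2]\,da\,db .$$

**Necessity of (1).** Let $k$, $q$ and $N<\infty$ be arbitrary. Suppose that the universal algebra on $A=k\langle x,y\rangle$ with the $q$-Leibniz rule and $d^N=0$ has the normal form of Theorem A(3). Then the elements $d^ix\,d^{N-i}y$, for $0<i<N$, are linearly independent. But
$$0=d^N(xy)=\sum_{0<i<N}\binom Ni_q\,d^ix\,d^{N-i}y ,$$
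so all these binomial coefficients vanish in $k$. They generate the ideal $(\Phi_N)$ of $\mathbb Z[q]$ [Mi, Theorem 3.1]. Hence $\Phi_N(q)=0$, and the normal form holds for all algebras exactly when (1) does.
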